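\documentclass{amsart}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\rate}{\mathbb I}
\newcommand{\dint}{\mathrm d}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\bW}{\mathbf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[Exact asymptotics for random vectors in $\ell_p^n$-balls]{Exact asymptotics for the $q$-norm\\ of random vectors in $\ell_p^n$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

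\begin{abstract}
For all $0<p,q<\infty$ with $p\ne q$ we determine the density of the $q$-norm of a random point on the $\ell_p^n$-sphere up to a factor $1+o(1)$, uniformly on its whole support. This gives the exact asymptotics of every event defined by the $q$-norm under every distribution in the class of Barthe, Gu\'edon, Mendelson, and Naor, with no assumption on the radial part. For $q>p$ we deduce a moderate deviations principle on all scales, with a transition at $n^{p/(4q-2p)}$ and a necessary and sufficient radial condition, as well as sharp large deviations. An application to random projections answers a question of Alonso-Guti\'errez, Prochno, and Th\"ale.
\end{abstract}

\maketitle

\section{Introduction and main results}

The distribution of the $q$-norm of a random point in the unit ball $\B_p^n$ of $\ell_p^n$ is a classical object of high-dimensional geometry. For a uniform point it encodes the volume of the intersection of two balls. Schechtman and Zinn \cite{SZ} estimated its upper tail for $q>p$ up to constants in the exponent, and Schmuckenschl\"ager \cite{Schm} proved a central limit theorem. After Gantert, Kim, and Ramanan \cite{GKR} had brought large deviations principles (LDPs) into the subject, Kabluchko, Prochno, and Th\"ale \cite{KPT1} proved LDPs for the $q$-norm. In \cite{KPT2} they extended these results to a large class of radial distributions, under various assumptions on the radial part, and added a moderate deviations principle (MDP) for $q<p$. Following Liao and Ramanan \cite{LR}, Kaufmann \cite{Kau} passed from logarithmic to exact asymptotics for $1\le q<p$, at fixed levels above the typical value, for the uniform and the cone measure. Related exact results for self-normalized sums in the Cram\'er setting are due to Borovkov \cite{Bor}.

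For $q>p$ the underlying summands have no exponential moments, and an upper deviation may be caused by a single coordinate. For sums of independent real random variables the competition between this mechanism and the Gaussian one was described by Nagaev \cite{Nag}; see also the local theorems in \cite{EJU}. On the logarithmic scale, the transition is treated in \cite{BKLP}, certain conditioned sums in \cite{KLP}, and random vectors away from the transition in \cite{GPT}. When $p=1$, our problem concerns power sums of uniform spacings, for which Cram\'er-type results are in \cite{Mir}. Localization under several constraints was proved by Chatterjee \cite{Cha} and Nam \cite{Nam}. For $p=1$ and $q=2$ the density we study is a microcanonical partition function of the discrete nonlinear Schr\"odinger equation. Its transition was computed in the physics literature \cite{GILM}, and a decomposition of it by a cutoff, with tilting and a local limit theorem, appears in the recent work \cite{AS}.

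The purpose of this paper is to give one asymptotic formula that holds for all $p\neq q$, at all levels simultaneously, and for all radial distributions. We do not know of an earlier result of this kind. The proof uses truncation and tilting, as in the works on heavy tails just cited, and conditioning on all but the largest coordinate, a device known from \cite{AK}.

We work in the setting of \cite{KPT2}. Let $Y=(Y_1,\dots,Y_n)$ have independent coordinates with density proportional to $e^{-|x|^p/p}$, and let $W_n$ be independent of $Y$, with an arbitrary distribution $\bW_n$ on $[0,\infty)$. The measure $\bP_{\bW_n,n,p}$ of Barthe, Gu\'edon, Mendelson, and Naor \cite[Theorem 3]{BGMN} is the law of
\begin{equation}\label{eq:Z}
Z_n=R_n\Theta_n,\qquad \Theta_n=\frac{Y}{\|Y\|_p},\qquad R_n=\Big(1+\frac{W_n}{S_n}\Big)^{-1/p},\qquad S_n=\|Y\|_p^p .
\end{equation}
The vector $\Theta_n$ is distributed according to the cone measure and is independent of $(S_n,W_n)$, and $S_n$ is gamma distributed with shape $n/p$ and rate $1/p$. The choice $W_n=0$ gives the cone measure, and an exponential $W_n$ with mean $p$ gives the uniform distribution on $\B_p^n$. We put
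\[
M_p(q)=\E|Y_1|^q=p^{q/p}\frac{\Gamma(\frac{q+1}p)}{\Gamma(\frac1p)},\qquad
\sigma^2=\frac1{q^2}\Big(\frac{M_p(2q)}{M_p(q)^2}-1\Big)-\frac1p .
\]
Thus $\sigma^2$ is the variance in the central limit theorem \cite[Theorem A]{KPT2}.

\subsection{A local limit theorem on the whole range}

We first let $q>p$ and write
\[
a=\frac1p,\qquad r=\frac qp,\qquad m=M_p(q),\qquad \vs=qm\sigma,\qquad N=n-1,\qquad \ell=\ell_n=n^{1/(2r-1)} .
\]
The random variable $U_n=(n^{1/p-1/q}\|\Theta_n\|_q)^q$ takes values in $[1,n^{r-1}]$ and concentrates at $m$. Its density will be approximated by the sum of two terms. Their ranges involve the constants
\[
w_0=\Big(\frac{(r-1)a\vs^2}{r^2}\Big)^{\frac1{2r-1}},\qquad w_1=2^{\frac1{2r-1}}w_0,\qquad w_c=(2r)^{\frac1{2r-1}}w_0,\qquad \tau_c=\frac{2r-1}{2r-2}\,w_c^r .
\]

\emph{The diffuse term.} Let $X=|Y_1|^p$ and $\Xi=(X-1,X^r-m)$. For $1<u\le m$ there is a unique probability measure $\nu_u$ on $(0,\infty)$ with density proportional to $x^{a-1}e^{-\mu x-\lambda x^r}$, for some $\mu\in\R$ and $\lambda\ge0$, that has mean $1$ and $r$th moment $u$ (Section \ref{sec:diffuse}). Let $J(u)$ be its relative entropy with respect to the law of $X$, and let $\Sigma_u$ be the covariance matrix of $(x,x^r)$ under $\nu_u$.

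Above $m$ we use a truncated Cram\'er series. Let $K=\lfloor\frac{2r-1}{r-1}\rfloor$, and let $\Lambda^{[K]}(\bt)=\sum_{j=2}^K\operatorname{cum}_j(\langle\bt,\Xi\rangle)/j!$ for $\bt=(\theta_1,\theta_2)$, where $\operatorname{cum}_j$ is the $j$th cumulant. For small $v$, the maximum of $\theta_2v-\Lambda^{[K]}(\bt)$ over a small fixed ball around the origin is an analytic function of $v$. Let $Q(v)=v^2/(2\vs^2)+\cdots$ be its Taylor polynomial of degree $K$. If $q>2p$, then simply $Q(v)=v^2/(2\vs^2)$. We define
\[
g_n(u)=\begin{cases}
\sqrt{n/(2\pi a\det\Sigma_u)}\;e^{-nJ(u)}&:1<u\le m\\
\sqrt{n/(2\pi\vs^2)}\;e^{-nQ(u-m)}&:m<u\le m+2\tau_c\ell^{1-r}\\
0&:\text{otherwise}.
\end{cases}
\]

\emph{The condensed term.} It is parametrized by the size $y$ of the one large coordinate. For large $y$, let $v(y)$ be the solution near $0$ of the first equation below, and define $u_n(y)$ by the second:
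\begin{equation}\label{eq:curve}
Q'(v)=\frac{a}{r(y^{r-1}-m-v)},\qquad u_n(y)=n^{r-1}\,\frac{y^r+N(m+v(y))}{(y+N)^r}.
\end{equation}
For large $n$, the function $u_n$ is an increasing bijection of $[w_1\ell,\infty)$ onto $[u_n(w_1\ell),n^{r-1})$ (Section \ref{sec:largest}). We define
\[
c_n(u_n(y))=\frac{a^a}{r\Gamma(a)}\;\frac{n^2\,y^{a-r}\,(1+y/N)^{r+1-na}\,e^{-nQ(v(y))}}{\sqrt{1-(w_0\ell/y)^{2r-1}}},\qquad y\ge w_1\ell,
\]
and $c_n(u)=0$ for $u<u_n(w_1\ell)$.

\begin{thmalpha}[Uniform local limit theorem]\label{thm:A}
Fix $0<p<q<\infty$. For large $n$ the random variable $U_n$ has a continuous density $f_n$, and
\[
\lim_{n\to\infty}\ \sup_{1<u<n^{r-1}}\bigg|\frac{f_n(u)}{g_n(u)+c_n(u)}-1\bigg|=0 .
\]
\end{thmalpha}

The proof shows that $c_n$ takes over from $g_n$ at $u=m+(\tau_c+o(1))\ell^{1-r}$. Each term is negligible at the point where it is cut off.

An exact duality reduces $q<p$ to $q>p$, and uniformity allows us to mix over the radius. For $q>p$ let $\varphi_n^{p,q}(t)=qt^{q-1}(g_n+c_n)(t^q)$ on $(1,n^{1/p-1/q})$. For $q<p$ let
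\[
\varphi_n^{p,q}(t)=\frac{\vol_n(\B_q^n)}{\vol_n(\B_p^n)}\,n^{\frac nq-\frac np}\,t^{n-2}\,\varphi_n^{q,p}(1/t)\qquad\text{on }(n^{1/p-1/q},1),
\]
where $\vol_n(\B_p^n)=(2\Gamma(1+\frac1p))^n/\Gamma(1+\frac np)$. Outside these intervals set $\varphi_n^{p,q}=0$.

\begin{thmalpha}[Exact asymptotics for all events]\label{thm:B}
Fix $0<p,q<\infty$ with $p\ne q$. There is a sequence $\eps_n\to0$, depending only on $p$ and $q$, such that for all large $n$, every distribution $\bW_n$, and every Borel set $A\subseteq\R$,
\[
\Pro\big[n^{1/p-1/q}\|Z_n\|_q\in A\big]=(1+\eps)\,\E\int_0^\infty\mathbf 1_A(R_nt)\,\varphi_n^{p,q}(t)\,\dint t\qquad\text{with }|\eps|\le\eps_n .
\]
\end{thmalpha}

\begin{rmk}
For $p=q$ one has $\|Z_n\|_q=R_n$, and there is nothing to approximate. For $q<p$ the condensation transition is still present; it lies in the lower tail, at $t=M_q(p)^{-1/p}$. We obtain no rate for $\eps_n$, and $p$ and $q$ are kept fixed.
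\end{rmk}

\subsection{Moderate deviations principle}

The MDP in \cite[Theorem C]{KPT2} requires $q<p$. The next result covers $q>p$ on all scales. We use the convention $\infty\cdot0=0$.

\begin{thmalpha}[Moderate deviations principle]\label{thm:C}
Fix $0<p<q<\infty$. Let $b_n\to\infty$ with $b_n=o(\sqrt n)$, and let $s_n\to\infty$ satisfy
\[
\frac{b_n^2}{s_n}\to\alpha\in(0,\infty],\qquad\frac{(b_n\sqrt n)^{p/q}}{s_n}\to\gamma\in(0,\infty].
\]
Then the random variables
\[
L_n=\frac{\sqrt n}{b_n}\bigg(\frac{n^{1/p-1/q}}{M_p(q)^{1/q}}\|Z_n\|_q-1\bigg)
\]
satisfy an LDP with speed $s_n$ and good rate function
\[
\rate(t)=\inf_{z\ge0}\Big\{\alpha\,\frac{(t-z)^2}{2\sigma^2}+\frac\gamma p\big(qM_p(q)z\big)^{p/q}\Big\}
\]
if and only if
\begin{equation}\label{eq:W}
\lim_{n\to\infty}s_n^{-1}\log\bW_n\big((\delta b_n\sqrt n,\infty)\big)=-\infty\qquad\text{for all }\delta>0.
\end{equation}
\end{thmalpha}

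Condition \eqref{eq:W} holds for the cone measure and for the uniform distribution. With $b_n^*=n^{p/(4q-2p)}$ there are three regimes.
\begin{itemize}
\item[(i)] If $b_n=o(b_n^*)$, the speed is $b_n^2$ and $\rate(t)=t^2/(2\sigma^2)$.
\item[(ii)] If $b_n=b_n^*$, the speed is $b_n^2$ and $\alpha=\gamma=1$. The rate function equals $t^2/(2\sigma^2)$ exactly for $t\le\tau_c/(qm)$, and it is not convex.
\item[(iii)] If $b_n/b_n^*\to\infty$, the speed is $(b_n\sqrt n)^{p/q}$, with $\rate(t)=\frac1p(qmt)^{p/q}$ for $t\ge0$ and $\rate(t)=\infty$ for $t<0$.
\end{itemize}
The form of the rate function in (ii) is the one found for independent summands in \cite{Nag,BKLP}.

\subsection{Sharp large deviations}

For $q>p$, \cite[Theorem D]{KPT2} identifies the logarithm of the upper tail at a fixed level. We obtain the tail itself, up to the end of the support.

\begin{thmalpha}[Sharp large deviations]\label{thm:D}
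Fix $0<p<q<\infty$.
\begin{enumerate}
\item For every sequence $y=y_n$ with $y/\ell_n\to\infty$,
\[
\Pro[U_n>u_n(y)]\sim\frac{a^{a-1}}{\Gamma(a)}\,n\,y^{a-1}(1+y/N)^{1-na}e^{-nQ(v(y))}.
\]
\item Let $q\ge2p$, let $Z_n$ be distributed according to the cone measure or the uniform distribution, and fix $t>0$ with $x=t^q-M_p(q)>0$. Then
\[
\Pro\big[n^{1/p-1/q}\|Z_n\|_q>t\big]\sim C_{p,q}(x)\,\frac{p^{1-1/p}}{\Gamma(1/p)}\,n\,(nx)^{(1-p)/q}\exp\Big(-\frac{(nx)^{p/q}}p\Big),
\]
where $C_{p,q}(x)=1$ for $q>2p$ and $C_{p,2p}(x)=\exp\big(\frac{p+1}{4x}-\frac{p+1}p-\frac x{2p}\big)$.
\end{enumerate}
\end{thmalpha}

For instance, for $t>\sqrt2$ the proportion of the cross-polytope $\B_1^n$ lying outside $tn^{-1/2}\B_2^n$ is asymptotic to
\[
n\exp\Big(-\sqrt{n(t^2-2)}-1-\frac{t^2}2+\frac1{2(t^2-2)}\Big).
\]

\subsection{Structure}
Section \ref{sec:appl} contains the application to projections. Section \ref{sec:prelim} collects the tools, in particular a local limit theorem for families of distributions. Theorem \ref{thm:A} is proved in Sections \ref{sec:diffuse}--\ref{sec:above}, and Theorems \ref{thm:B}, \ref{thm:C}, and \ref{thm:D} are derived from it in Sections \ref{sec:B}--\ref{sec:D}.

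\section{Application to projections of $\ell_p^n$-balls}\label{sec:appl}

Let $Z_n$ be uniform in $\B_p^n$, and let $P_{E_n}$ be the orthogonal projection onto an independent, Haar distributed subspace of dimension $k=k_n$. Alonso-Guti\'errez, Prochno, and Th\"ale \cite[Theorem C]{APT} proved an MDP with Gaussian rate function for $\|P_{E_n}Z_n\|_2$ when $p\ge2$. They asked in \cite[Remark 1.1(c)]{APT} whether the rate function is the same for $1\le p<2$. It is the same precisely when $t_n=o((n/\sqrt{k_n})^{p/(4-p)})$, which is the case $\gamma=\infty$ below.

\begin{thmalpha}[MDP for random projections]\label{thm:E}
Fix $0<p<2$. Suppose that $k_n/n\to\lambda\in[0,1]$, $t_n\to\infty$, $t_n=o(\sqrt{k_n})$, and $(t_nn/\sqrt{k_n})^{p/2}/t_n^2\to\gamma\in[0,\infty]$. Let $\sigma^2$ be as above with $q=2$. If $\gamma>0$, then
\[
\frac1{t_n}\bigg(\frac{n^{1/p}}{\sqrt{M_p(2)}}\|P_{E_n}Z_n\|_2-\sqrt{k_n}\bigg)
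\]
satisfies an LDP with speed $t_n^2$ and good rate function
\[
t\mapsto\inf_{z\ge0}\Big\{\frac{(t-z)^2}{2\lambda\sigma^2+1-\lambda}+\frac\gamma p\big(2M_p(2)z\big)^{p/2}\Big\}.
\]
If $\gamma=0$, the speed is $(t_nn/\sqrt{k_n})^{p/2}$, and the rate function is $\frac1p(2M_p(2)t)^{p/2}$ for $t\ge0$ and $\infty$ otherwise.
\end{thmalpha}

\begin{proof}
By rotation invariance, $\|P_{E_n}Z_n\|_2^2$ is distributed as $\|Z_n\|_2^2\,\chi/(\chi+\chi')$, where $\chi$ and $\chi'$ are chi-square variables with $k$ and $n-k$ degrees of freedom and $\chi,\chi',Z_n$ are independent. With $b_n=t_n\sqrt{n/k}$, our random variable is therefore distributed as
\[
D_n+L_n+\frac{t_n}{\sqrt k}D_nL_n,\qquad D_n=\frac{\sqrt k}{t_n}\bigg(\sqrt{\frac{n\chi}{k(\chi+\chi')}}-1\bigg).
\]
We have
\[
\frac{\sqrt k}{t_n}\Big(\frac{n\chi}{k(\chi+\chi')}-1\Big)=\frac n{\chi+\chi'}\cdot\frac{(1-\frac kn)(\chi-k)-\frac kn(\chi'-n+k)}{t_n\sqrt k}.
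\]
At speed $t_n^2$ the first factor is exponentially equivalent to $1$, and the second has limiting logarithmic moment generating function $(1-\lambda)\theta^2$. By the G\"artner--Ellis theorem, $D_n$ satisfies an LDP with speed $t_n^2$ and rate function $x^2/(1-\lambda)$, which for $\lambda=1$ is infinite for $x\neq0$.

If $\gamma>0$, apply Theorem \ref{thm:C} with $s_n=t_n^2$ and $\alpha=1/\lambda$. The product term is exponentially negligible because $D_n$ and $L_n$ are exponentially tight, and the contraction principle gives the claim. If $\gamma=0$, take $s_n=(b_n\sqrt n)^{p/2}=o(t_n^2)$. At this speed $D_n$ is exponentially negligible as well.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

From now on $q>p$, except in Section \ref{sec:B}. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $p$, $q$, and on parameters that have been fixed.

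\subsection{Gamma random variables}

The variables $X_i=|Y_i|^p$ are gamma distributed with shape and rate $a$. The vector with coordinates $\xi_i=nX_i/S_n$ is independent of $S_n$, and $U_n=\frac1n\sum_i\xi_i^r$. The matrix $\Sigma=\Cov\Xi$ has diagonal entries $1/a$ and $M_p(2q)-m^2$ and off-diagonal entry $rm/a$. Hence
\begin{equation}\label{eq:Sigma}
\Sigma^{-1}(0,v)=\frac v{\vs^2}(-rm,1),\qquad a\det\Sigma=\vs^2 .
\end{equation}
The density $\rho_n$ of $S_n$ satisfies
\begin{equation}\label{eq:rho}
\rho_n(n)\sim\sqrt{a/(2\pi n)},\qquad\rho_n(nb)=\rho_n(n)\,b^{na-1}e^{-na(b-1)}\quad(b>0).
\end{equation}

\subsection{A local limit theorem for families}

We use van der Corput's lemma \cite[Chapter VIII, \S1.2]{Stein}. If $|\phi''|\ge M$ on an interval $I$, then $|\int_Ie^{i\phi}f|\le CM^{-1/2}(\sup_I|f|+\int_I|f'|)$. The same holds with $M^{-1}$ in place of $M^{-1/2}$ if $\phi'$ is monotone and $|\phi'|\ge M$.

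\begin{lemma}[Local limit theorem]\label{lem:LLT}
Consider a family of random vectors $\zeta=(\zeta_1,\phi(\zeta_1))$, where $\zeta_1$ has density $f$. Suppose that, with constants uniform in the family, $\E\|\zeta\|_2^3\le C$, and that for every $R\ge2$ there is an interval $I$ of length at most $CR$ such that $\phi$ and $f$ are smooth on $I$ and
\[
\Pro[\zeta_1\notin I]\le CR^{-c},\qquad f+|f'|+|\phi'|+1/|\phi''|\le CR^C\ \text{ on }I.
\]
Then for $n\ge n_0$ the sum of $n$ independent copies of $\zeta$ has a continuous density $\widetilde G_n$, and uniformly in the family
\[
\sup\widetilde G_n\le\frac Cn,\qquad\widetilde G_n(n\E\zeta)=\frac{1+o(1)}{2\pi n\sqrt{\det\Cov\zeta}} .
\]
\end{lemma}

\begin{proof}
Let $\omega\in\R^2$ have Euclidean norm $|\omega|\geq 1$. If $|\omega_2|\ge|\omega|/(4CR^C)$, apply the second derivative estimate to the phase $\omega_1x+\omega_2\phi(x)$ on $I$. Otherwise its derivative is monotone and at least $|\omega|/4$ in modulus. In both cases the characteristic function $\widehat\zeta$ satisfies $|\widehat\zeta(\omega)|\le C(R^{-c}+R^C|\omega|^{-1/2})$. Choosing $R$ as a small power of $|\omega|$ gives $|\widehat\zeta(\omega)|\le C|\omega|^{-c}$.

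The family is tight, and every weak limit point obeys the same bound. So every limit point has a non-singular covariance matrix and a characteristic function of modulus less than $1$ away from the origin. By compactness and the third moment bound, the covariance matrices are uniformly non-singular, and there is $\delta>0$ with $|\widehat\zeta(\omega)|\le e^{-c|\omega|^2}$ for $|\omega|\le\delta$ and $|\widehat\zeta(\omega)|\le1-c$ for $|\omega|\ge\delta$. Moreover $\int|\widehat\zeta|^{n_0}\le C$ for some $n_0$. Both assertions now follow from Fourier inversion, the substitution $\omega\mapsto\omega/\sqrt n$, and dominated convergence.
\end{proof}

The lemma applies to the following two families.

(F1) Let $\phi(x)=x^r$, and let $f$ be proportional to $x^{a-1}e^{-\mu x-\lambda x^r}$ on $(0,h]$. Here $1\le h\le\infty$, $|\mu|,|\lambda|\le C$, and $e^{-\mu x-\lambda x^r}\le Ce^{-cx}$ on $(0,h]$. One can take $I=[1/R,\min(R,h)]$.

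(F2) Let $\chi(x)=x^r-1-r(x-1)$, and let $x$ have density proportional to $x^{a-1}e^{-\lambda\chi(x)}$ with $\lambda\ge1$. Put $\zeta_1=\sqrt\lambda(x-1)$ and $\phi(z)=\lambda\chi(1+z/\sqrt\lambda)$, so that $\zeta$ is an invertible affine image of $(x,x^r)$. Then $f(z)$ is proportional to $(1+z/\sqrt\lambda)^{a-1}e^{-\phi(z)}$, and
\[
\phi(z)\ge c\min(z^2,|z|),\qquad\phi''(z)=r(r-1)(1+z/\sqrt\lambda)^{r-2}.
\]
The normalizing constant is bounded above and below, and the third moments are bounded. Take $I=\{|z|\le R,\ 1+z/\sqrt\lambda\ge1/R\}$. The bounds on $I$ are immediate, and $\Pro[\zeta_1\notin I]\le CR^{-3}+C\sqrt\lambda e^{-c\lambda}R^{-a}$.

\subsection{Moderate and large deviations}\label{sec:LD}

For the definition of an LDP, the contraction principle, exponential equivalence, and the G\"artner--Ellis theorem we refer to \cite{DZ}. We also use the following criterion. Suppose that $\rate(0)=0$, and that on each open half-line $\rate$ is either identically $\infty$ or increases continuously and strictly from $0$ to $\infty$ as a function of $|t|$. If
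\[
s_n^{-1}\log\Pro[\pm L_n>t]\to-\rate(\pm t)\qquad\text{for all }t>0,
\]
then $L_n$ satisfies the LDP with good rate function $\rate$. Indeed, a closed set avoiding $0$ is covered by two half-lines. The probability of an interval on which $\rate$ is finite and positive is a difference of two tails of different exponential order.

\section{Proof of the main results}

For $h\ge1$, let $G_n^h$ be the density of $(S_n,\sum_iX_i^r)$ restricted to the event $\{\max_iX_i\le h\}$. By (F1) it is continuous for large $n$. Given $S_n=nb$, the vector $(X_i)$ is distributed as $(b\xi_i)$. So for every $b\ge1$,
\begin{equation}\label{eq:fh}
f_n^h(u)=\frac{nb^r\,G_n^{bh}(nb,nb^ru)}{\rho_n(nb)}
\end{equation}
is the continuous density of $U_n$ restricted to $\{\max_i\xi_i\le h\}$. It is non-decreasing in $h$, equals $f_n$ for $h>n$, and vanishes for $u\ge h^{r-1}$.

Let $\Lambda_h(\bt)=\log\E[e^{\langle\bt,\Xi\rangle};X\le h]$. Whenever this is finite,
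\begin{equation}\label{eq:tilt}
G_n^h(x_1,x_2)=\exp\big(n\Lambda_h(\bt)-\theta_1(x_1-n)-\theta_2(x_2-nm)\big)\,\widetilde G_n(x_1,x_2).
\end{equation}
Here $\widetilde G_n$ is the density of the same sum when the law of each $X_i$ is restricted to $(0,h]$, tilted by $e^{\langle\bt,\Xi\rangle}$, and normalized.

\subsection{Proof of Theorem \ref{thm:A} for $u\le m$}\label{sec:diffuse}

Consider the continuous path of probability densities proportional to
\[
x^{a-1}e^{-x-\lambda x^r}\ \ (0\le\lambda\le1),\qquad x^{a-1}e^{-\mu x-x^r}\ \ (1\ge\mu\ge-r),\qquad x^{a-1}e^{-\lambda\chi(x)}\ \ (\lambda\ge1).
\]
Along it, the ratio of the $r$th moment to the $r$th power of the mean starts at $m$ and tends to $1$. So every $u\in(1,m]$ is attained, and a dilation to mean $1$ produces $\nu_u$. It is unique, since two such measures with the same two moments have symmetrized relative entropy zero.

The path is covered by (F1) and (F2), and the last assertion of Lemma \ref{lem:LLT} is affinely invariant. Choose $\bt$ in \eqref{eq:tilt}, with $h=\infty$, so that the tilted law is $\nu_u$. Then $J(u)=\theta_2(u-m)-\Lambda_\infty(\bt)$, and uniformly in $1<u\le m$,
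\[
G_n^\infty(n,nu)=\frac{(1+o(1))\,e^{-nJ(u)}}{2\pi n\sqrt{\det\Sigma_u}} .
\]
By \eqref{eq:rho} and \eqref{eq:fh} with $b=1$, this says that $f_n(u)=(1+o(1))g_n(u)$. \qed

\subsection{Vectors without a large coordinate}

\begin{lemma}[Truncated densities]\label{lem:trunc}
Fix $\kappa\in(0,1)$ and $\delta>0$. There is $\theta_0>0$ such that the following hold for large $n$, uniformly in $\delta\ell\le h<\infty$.
\begin{itemize}
\item[(i)] For $v\in\R$ and $-\theta_0\le\theta\le\kappa ah^{1-r}$,
\[
f_n^h(m+v)\le C\sqrt n\,\exp\big(-n(\theta v-\tfrac12\vs^2\theta^2-C|\theta|^3)\big).
\]
\item[(ii)] For $m\le u\le h^{r-1}$,
\[
f_n^h(u)\le C\sqrt n\,\big(1-\kappa h^{1-r}(u-m)\big)^{na}\exp(Cnh^{2-2r}).
\]
\item[(iii)] For $|v|\le\kappa a\vs^2h^{1-r}$,
\[
f_n^h(m+v)=(1+o(1))\sqrt{n/(2\pi\vs^2)}\,e^{-nQ(v)}.
\]
\end{itemize}
Moreover, $J(m+v)\sim v^2/(2\vs^2)$ and $\Sigma_{m+v}\to\Sigma$ as $v\uparrow0$.
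\end{lemma}

\begin{proof}
Choose $\kappa'\in(\kappa,1)$, put $\eps_0=(1-\kappa')a/2$, and let
\[
\cA_h=\{\bt:|\theta_1|\le\eps_0,\ -\eps_0\le\theta_2\le\kappa'ah^{1-r}\}.
\]
For $\bt\in\cA_h$ and $0<x\le h$ we have $\theta_1x+\theta_2x^r-ax\le-\eps_0x$. Hence the tilted laws belong to (F1), and the derivatives of $\Lambda_h$ of any fixed order are bounded on $\cA_h$, uniformly in $h$. At the origin they differ from the cumulants of $\Xi$ by $O(e^{-ch})$. By Taylor's theorem, on $\cA_h$,
\begin{equation}\label{eq:Taylor}
\Lambda_h(\bt)=\Lambda^{[K]}(\bt)+O(|\bt|^{K+1}+e^{-ch}),\qquad\nabla\Lambda_h(\bt)=\Sigma\bt+O(|\bt|^2+e^{-ch}),
\end{equation}
and $\nabla^2\Lambda_h(\bt)=\Sigma+O(|\bt|+e^{-ch})$. Note that $ne^{-ch}\to0$.

For (i), use \eqref{eq:fh} with $b=1$, \eqref{eq:tilt} with $\bt=\theta(-rm,1)$, and $\widetilde G_n\le C/n$.

For (ii), let $b=(1-\kappa h^{1-r}(u-m))^{-1}$, which lies in $[1,(1-\kappa)^{-1}]$. Apply \eqref{eq:tilt} at truncation level $bh$ with $\theta_1=0$ and $\theta_2=\kappa a(bh)^{1-r}$. Since
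\[
\theta_2(b^ru-m)\ge\theta_2b^r(u-m)=a(b-1),
\]
we get $G_n^{bh}(nb,nb^ru)\le Cn^{-1}\exp(-na(b-1)+Cnh^{2-2r})$. Now \eqref{eq:fh} and \eqref{eq:rho} give the claim.

For (iii), consider the map $\bt\mapsto\bt-\Sigma^{-1}(\nabla\Lambda_h(\bt)-(0,v))$. By \eqref{eq:Sigma} and \eqref{eq:Taylor}, it sends a disc of radius $Ch^{2-2r}$ around $\Sigma^{-1}(0,v)$ into itself, and this disc lies in $\cA_h$. A fixed point $\bt$ satisfies $\nabla\Lambda_h(\bt)=(0,v)$, so it maximizes the concave function $\theta_2v-\Lambda_h(\bt)$ on $\cA_h$. The local maximizer of $\theta_2v-\Lambda^{[K]}(\bt)$ lies in such a disc as well. By \eqref{eq:Taylor}, the two maxima differ by $O(h^{(1-r)(K+1)})$. Therefore
\[
n\big(\theta_2v-\Lambda_h(\bt)\big)=nQ(v)+O\big(\ell^{2r-1-(r-1)(K+1)}\big)=nQ(v)+o(1)
\]
by the choice of $K$. The tilted mean of $(X,X^r)$ is $(1,m+v)$ and the tilted covariance matrix tends to $\Sigma$. So Lemma \ref{lem:LLT} and \eqref{eq:Sigma}--\eqref{eq:tilt} prove (iii).

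Finally, \eqref{eq:Taylor} also holds for $h=\infty$ and $\theta_2\le0$. For small $v<0$ the same fixed point argument, with a disc of radius $Cv^2$, shows that $\nu_{m+v}$ corresponds to $\bt=\Sigma^{-1}(0,v)+O(v^2)$. This gives the last assertion.
\end{proof}

\subsection{The largest coordinate}\label{sec:largest}

Let $S'=X_2+\dots+X_n$, let $\xi_i'=NX_i/S'$ for $i\ge2$, and put $U'=\frac1N\sum_{i\ge2}(\xi_i')^r$. The variable $y=NX_1/S'$ is independent of $\xi'$ and has the density
\[
\beta_n(y)=\frac{\Gamma(na)N^{-a}}{\Gamma(a)\Gamma(Na)}\,y^{a-1}(1+y/N)^{-na},
\]
in which the constant tends to $a^a/\Gamma(a)$. We have $\xi_1=ny/(y+N)$ and $U_n=H(y,U')$, where
\[
H(y,V)=n^{r-1}\frac{y^r+NV}{(y+N)^r},\qquad\partial_yH=\frac{rn^{r-1}N(y^{r-1}-V)}{(y+N)^{r+1}},\qquad\partial_VH=\frac{n^{r-1}N}{(y+N)^r}.
\]
The first coordinate is the largest exactly when $\max_i\xi'_i\le y$. Let $V_u(y)$ be the solution of $H(y,V)=u$. By symmetry, for large $h'$ and $h=nh'/(h'+N)$,
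\begin{equation}\label{eq:decomp}
f_n(u)=f_n^h(u)+I_n,\qquad I_n=n\int_{h'}^\infty\frac{\beta_n(y)\,f_N^y(V_u(y))}{\partial_VH}\,\dint y .
\end{equation}
This holds for every $u$, because both sides are continuous by dominated convergence.

The condition $V_u(y)<y^{r-1}$ is equivalent to $n^{1-r}u<(y/(y+N))^{r-1}$, so it defines a half-line in $y$. On this half-line $V_u$ is strictly decreasing. Writing $y(v)$ for the inverse of $V_u-m$, we have
\begin{equation}\label{eq:ode}
y'(v)=-\frac{y+N}{r(y^{r-1}-m-v)},\qquad\frac{\dint}{\dint v}\,a\log\Big(1+\frac{y(v)}N\Big)=-\frac a{r(y^{r-1}-m-v)} .
\end{equation}
In the variable $v$, the integral in \eqref{eq:decomp} takes the form
\begin{equation}\label{eq:psi}
n\int\psi(v)f_N^{y(v)}(m+v)\,\dint v,\qquad\psi(v)=\frac{\beta_n(y(v))}{\partial_yH(y(v),m+v)} .
\end{equation}

We next study the curve \eqref{eq:curve}. By the implicit function theorem, $v(y)$ is an analytic function of $y^{1-r}$ near $0$, and
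\begin{equation}\label{eq:v}
v(y)=\frac{a\vs^2}ry^{1-r}+O(y^{2-2r}),\qquad v'(y)\sim-rw_0^{2r-1}y^{-r}.
\end{equation}
For $y\ge w_0\ell$ we have $(y+N)y^{1-2r}=(\ell/y)^{2r-1}+o(1)$. Hence, uniformly in $y\ge w_1\ell$,
\begin{equation}\label{eq:uprime}
u_n'(y)=(1+o(1))\big(1-(w_0\ell/y)^{2r-1}\big)\,\frac{ry^{r-1}}{n(1+y/N)^{r+1}}>0 .
\end{equation}
As $u_n(y)\to n^{r-1}$ for $y\to\infty$, the function $u_n$ is a bijection as claimed in the introduction.

\begin{lemma}[Laplace integral]\label{lem:Laplace}
Let $u=u_n(y_*)$ with $y_*\ge w_1\ell$. Put $v_*=v(y_*)$ and $\cW=\{v:|v-v_*|\le\eta\ell^{1-r}\}$, where $\eta>0$ is fixed and sufficiently small. Then, uniformly in $y_*$, we have $|\log(y(v)/y_*)|\le C\eta$ on $\cW$, with $C$ independent of $\eta$, and
\[
n\int_{\cW}\psi(v)\sqrt{n/(2\pi\vs^2)}\,e^{-nQ(v)}\,\dint v=(1+o(1))\,c_n(u).
\]
\end{lemma}

\begin{proof}
As long as $v\in\cW$ and $y(v)\ge w_0\ell$, \eqref{eq:ode} gives $|(\log y)'|\le C(y^{1-r}+ny^{-r})\le C\ell^{r-1}$. This proves the first claim, and for small $\eta$ we have $(w_0\ell/y(v))^{2r-1}\le2/3$ on $\cW$.

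Let $\Phi(v)=a\log(1+y(v)/N)+Q(v)$. By \eqref{eq:curve} and \eqref{eq:ode}, $\Phi'(v_*)=0$. With $V=m+v$, on $\cW$ we have
\[
\Phi''(v)=Q''(v)-\frac a{r(y^{r-1}-V)^2}\Big(1+\frac{(r-1)y^{r-2}(y+N)}{r(y^{r-1}-V)}\Big)=\frac{1-(w_0\ell/y)^{2r-1}}{\vs^2}+o(1)\ge\frac1{4\vs^2}
\]
and
\[
\psi(v)e^{-nQ(v)}=(1+o(1))\frac{a^a}{r\Gamma(a)}\,n\,y^{a-r}(1+y/N)^{r+1}e^{-n\Phi(v)}.
\]
Substitute $v=v_*+z/\sqrt n$. Then $z$ ranges over $|z|\le\eta\sqrt\ell$, and $\log(y/y_*)=O(|z|/\sqrt\ell)$. Dominated convergence completes the proof.
\end{proof}

On the critical scale both terms are governed by the functions
\[
F_\tau(w)=aw+\frac{(\tau-w^r)^2}{2\vs^2},\qquad T(w)=w^r+\frac{a\vs^2}rw^{1-r}.
\]
Indeed, $H(y,m+v)=m+v+y^r/n+O(y/n)$ when $y\ge1$, $y^r=O(n)$, and $v=O(1)$. So, locally uniformly in $w\ge w_1$,
\begin{equation}\label{eq:scale}
\ell^{r-1}(u_n(w\ell)-m)\to T(w),\qquad\ell^{-1}\log c_n(u_n(w\ell))\to-F_{T(w)}(w).
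\end{equation}
The function $T$ decreases on $(0,w_0]$ and increases on $[w_0,\infty)$. Moreover,
\[
F_\tau'(w)=\frac{rw^{r-1}}{\vs^2}(T(w)-\tau),\qquad F_\tau(w)-F_\tau(0)=\frac{w^r}{\vs^2}\Big(a\vs^2w^{1-r}+\frac{w^r}2-\tau\Big).
\]
The minimum of $a\vs^2w^{1-r}+w^r/2$ is attained at $w_c$ and equals $\tau_c=T(w_c)$. We obtain the following dichotomy.
\begin{itemize}
\item If $\tau<\tau_c$, then $F_\tau(w)>F_\tau(0)$ for all $w>0$.
\item If $\tau\ge\tau_c$, let $w_+\ge w_c>w_1$ solve $T(w_+)=\tau$. Then $w_+$ is the only local minimizer of $F_\tau$ in $(0,\infty)$, and $F_\tau(w_+)\le F_\tau(0)$, with strict inequality if $\tau>\tau_c$.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:A} for $u>m$}\label{sec:above}

It suffices to consider an arbitrary sequence $u\in(m,n^{r-1})$ and to prove the assertion along a subsequence. We may thus assume that $\ell^{r-1}(u-m)\to\tau\in[0,\infty]$. Fix $\kappa\in(1/r,1)$.

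\subsubsection{The case $\tau<\infty$}

Choose $\delta\in(0,w_0)$ so small that $\tau<\kappa a\vs^2\delta^{1-r}$ and $F_\tau(\delta)>F_\tau(0)$, and such that $\delta^r<\tau$ if $\tau>0$. Apply \eqref{eq:decomp} with $h'=\delta\ell$. By Lemma \ref{lem:trunc}(iii),
\begin{equation}\label{eq:gtilde}
f_n^h(u)\sim\widetilde g_n:=\sqrt{n/(2\pi\vs^2)}\,e^{-nQ(u-m)}=e^{-\ell(F_\tau(0)+o(1))}.
\end{equation}

Since $f_N^y\le C\sqrt n$, the part $y>M\ell$ of $I_n$ is at most $e^{-\ell(aM+o(1))}$, and we can take $M$ as large as we like. For $w\in[\delta,M]$ we have $V_u(w\ell)=m+\ell^{1-r}(\tau-w^r+o(1))$ uniformly. By Lemma \ref{lem:trunc}(i), the integrand of $I_n$ at $y=w\ell$ is at most $e^{-\ell(E(w)+o(1))}$, where
\[
E(w)=aw+\max_{0\le\vartheta\le\kappa aw^{1-r}}\Big(\vartheta(\tau-w^r)-\frac{\vs^2\vartheta^2}2\Big)\le F_\tau(w).
\]

Let $\tau>0$. We claim that $E=F_\tau$ at every minimizer $w$ of $E$ on $[\delta,\infty)$. It then follows that $w$ also minimizes $F_\tau$ there. Since $E(w)=aw$ for $w^r\ge\tau$, a minimizer satisfies $w^r\le\tau$. Put $\vartheta(w)=\kappa aw^{1-r}$. If $\tau-w^r>\vs^2\vartheta(w)$, then
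\[
E'(w)=a(1-\kappa r)+\vartheta'(w)\big(\tau-w^r-\vs^2\vartheta(w)\big)<0,
\]
which is impossible at a minimizer. So the unconstrained maximizer $\vartheta=(\tau-w^r)/\vs^2$ is admissible, and the claim follows.

If $\tau<\tau_c$, we conclude that $\min_{w\ge\delta}E(w)>F_\tau(0)$; for $\tau=0$ this is clear from $E\ge a\delta$. Thus $I_n=o(\widetilde g_n)$. We also have $\widetilde g_n=g_n(u)$, and $c_n(u)=o(\widetilde g_n)$ by \eqref{eq:scale}. This proves the assertion.

If $\tau\ge\tau_c$, then $w_+$ is the unique minimizer of $E$ on $[\delta,\infty)$. By \eqref{eq:scale}, $u=u_n(y_*)$ with $y_*/\ell\to w_+$, and $c_n(u)=e^{-\ell(E(w_+)+o(1))}$. The window $\cW$ corresponds to values of $y/\ell$ that cover a fixed neighbourhood of $w_+$. So the part of $I_n$ outside $\cW$ is $o(c_n(u))$. Because $\kappa>1/r$, \eqref{eq:v} shows that $|v|\le\kappa a\vs^2y(v)^{1-r}$ on $\cW$ if $\eta$ is small. Lemma \ref{lem:trunc}(iii), \eqref{eq:psi}, and Lemma \ref{lem:Laplace} now give $I_n\sim c_n(u)$. Hence $f_n(u)\sim\widetilde g_n+c_n(u)$. Finally, $\widetilde g_n$ can differ from $g_n(u)$ for large $n$ only if $\tau\ge2\tau_c$, and then $\widetilde g_n=o(c_n(u))$.

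\subsubsection{The case $\tau=\infty$}

Now $g_n(u)=0$ and $u=u_n(y_*)$ with $y_*/\ell\to\infty$. In particular,
\begin{equation}\label{eq:small}
0<v_*=o(\ell^{1-r}),\qquad ny_*^{2-2r}=o(\ell),\qquad nQ(v_*)=o(\ell).
\end{equation}
We apply \eqref{eq:decomp} with $h'=(1-\eps)y_*$, where $\eps>0$ is small and fixed.

\emph{Step 1: $f_n^h(u)=o(c_n(u))$.} Put $d_*=y_*/(y_*+N)$ and $d=h/n=h'/(h'+N)$. After passing to a subsequence, either $y_*/n\to\infty$ or $y_*=O(n)$.

In the first case, $1-n^{1-r}u\sim rN/y_*$. On the event $\{\max_i\xi_i\le h\}$ we have
\[
n^{1-r}U_n\le d^r+(1-d)^r=1-(1+o(1))\frac{rN}{(1-\eps)y_*}.
\]
Hence $f_n^h(u)=0$ for large $n$.

In the second case, $d_*/d\ge1+c$. Also
\[
u-m\ge n^{r-1}d_*^r-rmd_*=(1-o(1))n^{r-1}d_*^r .
\]
So for some $\kappa_1<1$ close to $1$ we have $\kappa_1h^{1-r}(u-m)\ge(1+c)d_*$. Either $f_n^h(u)=0$, or Lemma \ref{lem:trunc}(ii) with $\kappa_1$ and the inequality $1-(1+c)d_*\le(1-d_*)(1-cd_*)$ give
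\[
f_n^h(u)\le(1-d_*)^{na}e^{-cnd_*+o(\ell)}.
\]
On the other hand, $c_n(u)\ge(1-d_*)^{na}e^{-o(\ell)}$ by \eqref{eq:small}. Since $nd_*/\ell\to\infty$, Step 1 is complete.

\emph{Step 2: $I_n\sim c_n(u)$.} On $[h',y_*]$ we have $V_u\ge0$, and hence
\[
V_u'(y)=-\frac{r(y^{r-1}-V_u(y))}{y+N}\ge-ry^{r-2}.
\]
So $V_u\le m+v_*+C\eps y_*^{r-1}$ on this interval. Beyond $y_*$ the function $V_u$ decreases. Thus $y^{r-1}-V_u(y)\ge(1-C\eps)y_*^{r-1}$ for all $y\ge h'$, and \eqref{eq:psi} is valid on the whole range of integration. Fix $\kappa_2\in(1/r,\kappa)$, and choose $\eps$ so small that $r(1-C\eps)\ge1/\kappa_2$. With $\vartheta=\kappa_2ay_*^{1-r}$, \eqref{eq:ode} yields
\begin{equation}\label{eq:psibound}
\psi(v)\le C\psi(v_*)e^{n\vartheta v}\quad\text{if }h'\le y(v)\le y_*,\qquad\psi(v)\le C\psi(v_*)\quad\text{if }1-m\le v\le v_*.
\end{equation}
For the second bound we used that $y^{a-r}(1+y/N)^{r+1-na}$ is decreasing for $y\ge y_*$. By \eqref{eq:small}, $n\psi(v_*)\le c_n(u)e^{o(\ell)}$.

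Take $\eta$ small in terms of $\eps$. Then $y(v)\ge h'\ge\ell$ on $\cW$, and Lemmas \ref{lem:trunc}(iii) and \ref{lem:Laplace} give
\[
I_n':=n\int_{\cW}\psi(v)f_N^\ell(m+v)\,\dint v\sim c_n(u).
\]
Let $B=\{\max_i\xi_i'>\ell\}\cup\{U'-m\notin\cW\}$. By \eqref{eq:psi} and \eqref{eq:psibound},
\[
0\le I_n-I_n'\le c_n(u)e^{o(\ell)}\Big(\Pro[B]+\E\big[e^{n\vartheta(U'-m)};\,B,\ \max_i\xi_i'\le y_*\big]\Big).
\]
We have $\Pro[\max_i\xi_i'>\ell]\le N\Pro[X>\ell/2]+\Pro[S'<N/2]\le e^{-c\ell}$. Together with Lemma \ref{lem:trunc}(i) for $h=\ell$ and $\theta=\pm c\eta\ell^{1-r}$, this shows that $\Pro[B]\le e^{-c\ell}$. Next, integrate the same estimate for $h=y_*$ and $\theta=\kappa ay_*^{1-r}$ over the support $[1,N^{r-1}]$ of $U'$. This gives
\[
\E\big[e^{N\theta(U'-m)};\,\max_i\xi_i'\le y_*\big]\le n^Ce^{Cn\theta^2}=e^{o(\ell)}.
\]
Since $N\theta/(n\vartheta)\to\kappa/\kappa_2>1$, H\"older's inequality yields $I_n-I_n'\le c_n(u)e^{-c\ell}$. This completes Step 2 and the proof of Theorem \ref{thm:A}. \qed

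\subsection{Proof of Theorem \ref{thm:B}}\label{sec:B}

If $q>p$, Theorem \ref{thm:A} says that $n^{1/p-1/q}\|\Theta_n\|_q$ has density $(1+o(1))\varphi_n^{p,q}$, uniformly.

Let $q<p$, and let $\Theta_n'$ be distributed according to the cone measure of $\B_q^n$. Integration in polar coordinates with respect to $\B_q^n$ shows that, for measurable $F\ge0$,
\[
\E F(\|\Theta_n\|_q)=\frac1{\vol_n(\B_p^n)}\int_{\B_p^n}F\Big(\frac{\|x\|_q}{\|x\|_p}\Big)\dint x=\frac{\vol_n(\B_q^n)}{\vol_n(\B_p^n)}\,\E\Big[F\Big(\frac1{\|\Theta_n'\|_p}\Big)\|\Theta_n'\|_p^{-n}\Big].
\]
By the first case, $n^{1/q-1/p}\|\Theta_n'\|_p$ has density $(1+o(1))\varphi_n^{q,p}$. A change of variables shows that the density of $n^{1/p-1/q}\|\Theta_n\|_q$ is again $(1+o(1))\varphi_n^{p,q}$, uniformly.

The theorem follows by conditioning on $R_n$, which is independent of $\Theta_n$. \qed

\subsection{Proof of the moderate deviations principle (Theorem \ref{thm:C})}

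We first integrate the condensed term.

\begin{lemma}[Condensed tail]\label{lem:tail}
For fixed $w\ge w_1$ we have $\int_{u_n(w\ell)}^{n^{r-1}}c_n\le e^{-\ell(aw+o(1))}$. Moreover, part (1) of Theorem \ref{thm:D} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:uprime}, uniformly in $y\ge w_1\ell$,
\[
c_n(u_n(y))u_n'(y)=(1+o(1))\frac{a^a}{\Gamma(a)}\,n\,y^{a-1}(1+y/N)^{-na}e^{-nQ(v(y))}\sqrt{1-(w_0\ell/y)^{2r-1}} .
\]
The first claim follows since $Q(v(y))\ge0$. Let $\Psi(y)=y^{a-1}(1+y/N)^{1-na}e^{-nQ(v(y))}$. If $y_n/\ell\to\infty$, then by \eqref{eq:v}, uniformly in $y\ge y_n$,
\[
\frac{\Psi'(y)}{\Psi(y)}=\frac{a-1}y-\frac{na-1}{y+N}+O(ny^{1-2r})=-(1+o(1))\frac a{1+y/N}.
\]
So $c_n(u_n(y))u_n'(y)=-(1+o(1))\,na^{a-1}\Psi'(y)/\Gamma(a)$ in this range, while $g_n(u_n(y))=0$. It remains to integrate and to apply Theorem \ref{thm:A}.
\end{proof}

\begin{lemma}[Moderate tails]\label{lem:mod}
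If $v=v_n\to0$ and $\sqrt n\,v\to\infty$, then
\[
-\log\Pro[U_n<m-v]\sim\frac{nv^2}{2\vs^2},\qquad-\log\Pro[U_n>m+v]\sim\min_{y\ge0}\Big\{ay+\frac{(nv-y^r)^2}{2n\vs^2}\Big\}.
\]
\end{lemma}

\begin{proof}
The upper bound for the lower tail follows by integrating Lemma \ref{lem:trunc}(i) with $h=2n$ and $\theta=-v/\vs^2$. The lower bound follows from Theorem \ref{thm:A} and the last assertion of Lemma \ref{lem:trunc}.

For the upper tail put $\tau_n=\ell^{r-1}v$, so that the minimum equals $\ell\min F_{\tau_n}$. We may assume that $\tau_n\to\tau\in[0,\infty]$.

If $\tau=0$, the integral of $g_n$ over $(m+v,\infty)$ is $\exp(-(1+o(1))\ell F_{\tau_n}(0))$. The integral of $c_n$ is at most $e^{-c\ell}$ by Lemma \ref{lem:tail}, and is negligible.

If $0<\tau<\infty$, then Theorem \ref{thm:A} and \eqref{eq:scale} give $\ell^{-1}\log f_n(m+\tau'\ell^{1-r})\to-\min F_{\tau'}$, locally uniformly in $\tau'>0$. The function $\tau'\mapsto\min F_{\tau'}$ is continuous and increasing, and Lemma \ref{lem:tail} controls large $\tau'$. The claim follows by integration.

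If $\tau=\infty$, then $m+v=u_n(y)$ with $y\sim(nv)^{1/r}$. By Lemma \ref{lem:tail}, both sides are asymptotic to $a(nv)^{1/r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $L_n^0$ be defined like $L_n$, with $\Theta_n$ in place of $Z_n$. For $t>0$, the event $\{\pm L_n^0>t\}$ equals $\{\pm(U_n-m)>v\}$ for some $v\sim qmtb_n/\sqrt n$. Substituting $y^r=qmzb_n\sqrt n$ in Lemma \ref{lem:mod}, we obtain $s_n^{-1}\log\Pro[\pm L_n^0>t]\to-\rate(\pm t)$. By Section \ref{sec:LD}, $L_n^0$ satisfies the LDP.

By \eqref{eq:Z},
\[
L_n=L_n^0-\Delta_n\Big(1+\frac{b_n}{\sqrt n}L_n^0\Big),\qquad\Delta_n=\frac{\sqrt n}{b_n}(1-R_n)\ge0,
\]
and $\Delta_n$ is independent of $L_n^0$. We have $s_n=o(n)$, and $S_n/n\in[\frac12,2]$ except with probability at most $e^{-cn}$. So \eqref{eq:W} is equivalent to
\begin{equation}\label{eq:Delta}
s_n^{-1}\log\Pro[\Delta_n>\delta]\to-\infty\qquad\text{for all }\delta>0 .
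\end{equation}
If \eqref{eq:Delta} holds, then $L_n$ and $L_n^0$ are exponentially equivalent, because $L_n^0$ is exponentially tight. This proves sufficiency.

Conversely, suppose that $L_n$ satisfies the LDP. For $t>0$ and large $n$,
\[
\Pro[L_n\le-t-\delta/2]\ge\Pro[-t-1<L_n^0<-t]\,\Pro[\Delta_n>\delta].
\]
If $\alpha<\infty$, this gives
\[
\limsup_{n\to\infty}s_n^{-1}\log\Pro[\Delta_n>\delta]\le\frac\alpha{2\sigma^2}\big(t^2-(t+\delta/2)^2\big),
\]
and \eqref{eq:Delta} follows as $t\to\infty$. If $\alpha=\infty$, then $\rate=\infty$ on $(-\infty,0)$, and \eqref{eq:Delta} follows from
\[
\Pro[L_n\le-\delta/4]\ge\Pro[|L_n^0|\le\delta/4]\,\Pro[\Delta_n>\delta].\qedhere
\]
\end{proof}

\subsection{Proof of the sharp large deviations (Theorem \ref{thm:D})}\label{sec:D}

Part (1) was proved in Lemma \ref{lem:tail}. For part (2) we first consider the cone measure, and solve $u_n(y)=u:=m+x$. The estimates below are locally uniform in $x>0$. We have $y\sim(nx)^{1/r}$, and \eqref{eq:curve} gives
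\[
y^r=nx+ruy-nv(y)+O(1+y^2/n).
\]

If $r>2$, then $y=(nx)^{1/r}+O(y^{2-r})$ and $na\log(1+y/N)+nQ(v(y))=ay+O(y^{2-r})$. The errors tend to zero, and part (1) gives the claim.

If $r=2$, then $m=p+1$ and $a^2\vs^2=2m$. By \eqref{eq:v},
\[
y=\sqrt{nx}+u-\frac{a\vs^2}{4x}+o(1),\qquad na\log\Big(1+\frac yN\Big)=ay-\frac{ax}2+o(1),\qquad nQ(v(y))=\frac{a^2\vs^2}{8x}+o(1).
\]
The sum of the last two expressions is $a\sqrt{nx}+am+ax/2-m/(4x)+o(1)$, which produces the factor $C_{p,2p}(x)$.

For the uniform distribution, $R_n^n$ is uniform on $[0,1]$. Conditioning on its value replaces $u$ by $uR_n^{-q}=u+O(1/n)$, and this does not change the asymptotics. The conditional probability never exceeds $\Pro[U_n>u]$, so bounded convergence finishes the proof. \qed

\end{document}
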